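\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A length--area proof of the Benoist--Ottem theorem]
{Failure of the integral Hodge conjecture\\ by a length--area argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benoist and Ottem that the integral
Hodge conjecture for $1$-cycles fails on the product of an Enriques surface
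with a very general curve of positive genus. The obstruction comes from the
Cauchy--Schwarz inequality on a long cylinder. The proof uses no singular
fiber and treats all genera at once.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective threefold. The integral Hodge
conjecture for $1$-cycles on $X$ predicts that every class in $H^4(X,\Z)$ of
Hodge type $(2,2)$ is an integral combination of classes of algebraic curves.
Koll\'ar \cite{Kollar} showed that it is false in general, whereas Voisin
\cite{Voisin} established it when $X$ is uniruled, and when $K_X=0$ and
$H^2(X,\sO_X)=0$. Benoist and Ottem then found counterexamples with $2K_X=0$,
as the case $g=1$ of the following result \cite[Theorem 0.1]{BO}.

\begin{thm}[Benoist--Ottem]\label{main}
Fix a complex Enriques surface $S$ and an integer $g\geq 1$. For a very general
smooth projective complex curve $B$ of genus $g$, the threefold $B\times S$
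violates the integral Hodge conjecture for $1$-cycles.
\end{thm}

Here, very general means outside a countable union of proper Zariski closed
subsets of the moduli space $\mathcal M_g$ (the $j$-line if $g=1$).

\begin{cor}[Benoist--Ottem]\label{torsion}
These threefolds carry non-algebraic $2$-torsion classes of degree $4$. For
$g=1$, they have Kodaira dimension $0$.
\end{cor}

The earlier proofs that we know of all study a degeneration of $B$ to a
singular curve. In \cite{BO}, a hypothetical cycle is spread out over a
ramified base change of a family of elliptic curves, and two double covers are
compared on a resolution of the total space. Higher genera are then reached
through covers of odd degree and a second specialization. For $g=1$,
Colliot-Th\'el\`ene \cite{CT} combines a specialization method of Gabber
\cite{Gabber} with the results of \cite{CTV} on unramified cohomology, which
rest on algebraic $K$-theory; see \cite{HN} for a recent development of this
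method. Shen \cite{Shen} shows that odd-dimensional vanishing cycles die in
the resolutions of all base changes of a Lefschetz pencil, and so extends the
case $g=1$ to hypersurfaces of odd dimension. Kok \cite{Kok} has given an
algebraic proof of Shen's result.

The purpose of this note is to replace the analysis of the degeneration by an
elementary inequality on a single smooth curve. We need no correspondences,
resolution of singularities, spectral sequences or unramified cohomology, and
the genus plays no role. In exchange, the argument is tied to the complex
numbers, and it does not yield the explicit examples over $\Q$ of \cite{BO}.

\medskip

The idea is as follows. Suppose that $B$ contains a long non-separating
cylinder. If $H_2(B\times S,\Z)$ is generated by curves, then one of these
curves contains, above almost every circle of the cylinder, a loop that is not
contractible in $S$. Such loops cannot be short, so this curve has large area
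or large degree over $B$. This is proved in Section \ref{sec1}. On the other
hand, generators for a very general $B$ deform to generators for every curve
of genus $g$, with the same areas and degrees. As cylinders can be arbitrarily
long, this is a contradiction (Section \ref{sec2}). Section \ref{sec3}, which
is not needed for the proof, shows that the estimate has the right order of
growth.

The ingredients have well-known sources. The deformation of cycles by means of
Hilbert schemes goes back to \cite{Kollar} and is also used in \cite{BO}.
Testing curves against the class of the K3 cover is the idea of
\cite[Proposition 1.1]{BO}, and our cylinder is the conformal counterpart of
the vanishing cycle of \cite{Shen}. The inequality is an instance of the
classical length--area method \cite[Chapter 4]{Ahlfors}. Schoen and Yau
\cite{SY} and Sacks and Uhlenbeck \cite{SU} used the same mechanism to show
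that incompressible maps of bounded energy have non-degenerating conformal
structures. Our contribution is to apply it to the integral Hodge conjecture.

\section{Curves above a long cylinder}\label{sec1}

Fix an Enriques surface $S$. We have $H^1(S,\sO_S)=H^2(S,\sO_S)=0$ and
$\pi_1(S)=\Z/2$ \cite[Chapter VIII]{BHPV}. Let $\alpha\in H^1(S,\Z/2)$ be the
nonzero class. Choose a K\"ahler form $\omega$ on $S$, with metric
$\|v\|^2=\omega(v,iv)$. Since $S$ is compact, there exists $\eps>0$ such that
every loop in $S$ of length $<\eps$ is contractible: take a Lebesgue number of
a covering by contractible open sets.

Let $B$ be a smooth projective connected curve, and set $X=B\times S$. For a
$1$-cycle $C$ on $X$, let $n(C)$ be its degree over $B$, and let
$a(C)=\int_C\mathrm{pr}_S^*\,\omega$. These numbers are additive in $C$, depend
only on the class $[C]\in H_2(X,\Z)$, and are nonnegative if $C$ is effective.

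A \emph{neck of modulus $M$} in $B$ is an open subset $A\subset B$, identified
biholomorphically with the cylinder
\[
\{x+iy\in\C/\Z \;:\; 0<y<M\},
\]
whose horizontal circles $\gamma_y$ are nonzero in $H_1(B,\Z/2)$. These circles
have a common Poincar\'e dual class $\beta\in H^1(B,\Z/2)$.

\begin{prop}\label{lengtharea}
Assume that $B$ has a neck of modulus $M$. Then any collection of integral
curves whose classes generate $H_2(X,\Z)$ contains a curve $C$ such that
\begin{equation}\label{ineq}
n(C)\,a(C)\geq\eps^2M.
\end{equation}
\end{prop}

\begin{proof}
Choose loops in $B$ and in $S$ on which $\beta$ and $\alpha$ respectively are
nonzero. The class $\beta\times\alpha\in H^2(X,\Z/2)$ is nonzero on the product
of these two loops. It is therefore nonzero on some curve $C$ of the
collection. We show that any integral curve $C$ with
$\langle\beta\times\alpha,[C]\rangle\neq0$ satisfies \eqref{ineq}.

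Let $\widetilde C$ be the normalization of $C$, with projections
$f:\widetilde C\to B$ and $h:\widetilde C\to S$. Since $f^*\beta\neq0$, the map
$f$ is not constant, so it is a branched covering of degree $n(C)$. For all but
finitely many $y\in(0,M)$, the circle $\gamma_y$ avoids the branch points. For
such $y$, the preimage $\Gamma_y=f^{-1}(\gamma_y)$ is a finite union of
circles, Poincar\'e dual to $f^*\beta$, and so
\[
\langle h^*\alpha,[\Gamma_y]\rangle
=\langle f^*\beta\smile h^*\alpha,[\widetilde C]\rangle\neq0 .
\]
Thus $h$ maps one of these circles to a non-contractible loop, which has length
at least~$\eps$.

Away from the ramification points, use $x+iy$ as a local coordinate on
$f^{-1}(A)$, and set $\rho=\|\partial h/\partial x\|$. As $h$ is holomorphic,
$h^*\omega=\rho^2\,dx\wedge dy$. The length of $h|_{\Gamma_y}$ is
$\int_{\Gamma_y}\rho\,dx$, and $\int_{\Gamma_y}dx=n(C)$. The Cauchy--Schwarz
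inequality gives
\[
\eps^2\leq\Big(\int_{\Gamma_y}\rho\,dx\Big)^2\leq n(C)\int_{\Gamma_y}\rho^2\,dx .
\]
Integrating over $y\in(0,M)$, we obtain
$\eps^2M\leq n(C)\int_{f^{-1}(A)}h^*\omega\leq n(C)\,a(C)$.
\end{proof}

\begin{lem}\label{necks}
For all $g\geq1$ and $M>0$, some smooth projective curve of genus $g$ has a
neck of modulus $M$.
\end{lem}

\begin{proof}
Set $R=e^{2\pi M}$, and consider the smooth projective model of
\[
v^2=u(u-1)\prod_{k=1}^{2g-1}(u-kR),
\]
which has genus $g$. The annulus $1<|u|<R$ is identified with the cylinder of
modulus $M$ by $u=e^{-2\pi i(x+iy)}$. It contains no branch point and surrounds
exactly two, so its preimage consists of two copies of it. Either copy is a
neck: the preimage of the segment $[1,R]$ is a loop that meets each of its
horizontal circles once, transversally.
\end{proof}

\section{Deformation to a curve with a long neck}\label{sec2}

\begin{proof}[Proof of Theorem \ref{main}]
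Let $\cB\to T$ be the universal family over a connected component of the
moduli space of smooth curves of genus $g$ (elliptic curves if $g=1$) with
level $4$ structure. We only use that $T$ is an irreducible variety and that
$T\to\mathcal M_g$ is finite and surjective.

Let $\mathcal H$ be the relative Hilbert scheme of one-dimensional subschemes
of the fibers of $\cB\times S\to T$. The fiber powers
$\mathcal H^r=\mathcal H\times_T\dots\times_T\mathcal H$, for $r\geq1$, have
countably many irreducible components, each proper over $T$ \cite{Groth}.
Those that do not surject onto $T$ have proper closed images in
$\mathcal M_g$. Let $B=\cB_t$ be a curve lying outside all these images, and
assume that $X=B\times S$ satisfies the integral Hodge conjecture for
$1$-cycles.

By the K\"unneth formula, $H^2(X,\sO_X)=0$. By Serre duality $H^{3,1}(X)=0$, so
that every class in $H^4(X,\Z)\simeq H_2(X,\Z)$ is a Hodge class. Hence
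$H_2(X,\Z)$ is generated by the classes of finitely many integral curves
$C_1,\dots,C_r$. Choose $M$ such that
\begin{equation}\label{choice}
n(C_j)\,a(C_j)<\eps^2M\quad\text{for all }j,
\end{equation}
and let $B'$ be a curve of genus $g$ with a neck of modulus $M$ (Lemma
\ref{necks}).

Let $W$ be an irreducible component of $\mathcal H^r$ through the point
$(C_1,\dots,C_r)$. By the choice of $B$, it surjects onto $T$. It thus contains
a point $(C'_1,\dots,C'_r)$, where the $C'_j$ are one-dimensional subschemes of
$B'\times S$. Join these two points by a smooth connected curve $\Delta\to W$.
Over $\Delta$, we have a smooth family of threefolds $\cB_\Delta\times S$
containing $r$ flat families of curves. The cohomology class of each flat
family restricts on every fiber to the class of the corresponding member
\cite[\S 10.1 and Corollary 19.2]{Fulton}. Parallel transport along a path in
$\Delta$ therefore gives an isomorphism
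\[
H_2(B\times S,\Z)\xrightarrow{\ \sim\ }H_2(B'\times S,\Z)
\]
sending $[C_j]$ to $[C'_j]$ for all $j$. It preserves $n$ and $a$, being
induced by an orientation-preserving diffeomorphism $B\to B'$ and the identity
of $S$.

It follows that the reduced one-dimensional irreducible components of the
$C'_j$ generate $H_2(B'\times S,\Z)$. Such a component $D$ of $C'_j$ satisfies
$0\leq n(D)\leq n(C_j)$ and $0\leq a(D)\leq a(C_j)$, hence
$n(D)\,a(D)<\eps^2M$ by \eqref{choice}. This contradicts Proposition
\ref{lengtharea}, applied to $B'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
In the K\"unneth decomposition
\begin{equation}\label{kunneth}
H_2(B\times S,\Z)=H_2(B,\Z)\oplus\big(H_1(B,\Z)\otimes H_1(S,\Z)\big)\oplus H_2(S,\Z),
\end{equation}
the first summand is generated by $B\times\{\mathrm{pt}\}$, and the third is
algebraic by the Lefschetz $(1,1)$ theorem. By Theorem \ref{main}, the second
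summand, which is killed by $2$, contains a non-algebraic class. If $g=1$,
then $2K_{B\times S}=0$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} applies to any smooth projective connected
variety $S$ with $H^1(S,\sO_S)=H^2(S,\sO_S)=0$ and $H_1(S,\Z)\neq0$. One
orients the circles, and replaces $\Z/2$ by $\Z/\ell$ for a prime $\ell$ such
that $H^1(S,\Z/\ell)\neq0$. For surfaces and $g=1$, compare \cite[\S 2]{CT}.
\end{rem}

\section{Sharpness of the estimate}\label{sec3}

We have shown that $n(C)\,a(C)$ grows at least linearly with $M$ for the
integral curves $C$ on which $\beta\times\alpha$ is nonzero. This rate cannot
be improved in general.

Let $S$ be an Enriques surface containing a smooth elliptic curve $E$ with
$\alpha|_E\neq0$, such as a smooth half-fiber of an elliptic fibration (see
\cite[\S 3]{BO}). Write $E=\C/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$, in
such a way that $\alpha$ is nonzero on the horizontal circles. For $m\geq1$,
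the curve $B_m=\C/(\Z+m\tau\Z)$ has a horizontal neck of modulus
$M=m\operatorname{Im}\tau$. The isogeny $f_m:E\to B_m$ given by $z\mapsto mz$
has degree $m$, and the preimage of a horizontal circle is a single horizontal
circle. Its graph $C\subset B_m\times S$ thus satisfies
\[
\langle\beta\times\alpha,[C]\rangle\neq0
\qquad\text{and}\qquad
n(C)\,a(C)=m\int_E\omega=\frac{\int_E\omega}{\operatorname{Im}\tau}\cdot M .
\]

If $m$ is odd, then $(f_m\times\mathrm{Id})_*$ is an isomorphism on the second
summand of \eqref{kunneth}. The integral Hodge conjecture for $1$-cycles
therefore passes from $E\times S$ to $B_m\times S$. Benoist and Ottem
\cite[\S 3]{BO} give pairs $(E,S)$ as above for which it holds on $E\times S$.
A long neck is consequently not an obstruction in itself: it only forces the
generating curves to be large.

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function
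theory}, McGraw-Hill, 1973.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex
surfaces}, 2nd ed., Springer, 2004.

\bibitem{BO}
O.~Benoist and J.~C. Ottem, \emph{Failure of the integral Hodge conjecture for
threefolds of Kodaira dimension zero}, Comment. Math. Helv. \textbf{95} (2020),
27--35; arXiv:1802.01845.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit
avec une courbe elliptique}, Manuscripta Math. \textbf{160} (2019);
arXiv:1802.04372.

\bibitem{CTV}
J.-L. Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et
conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012), 735--801.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gabber}
O.~Gabber, appendix to J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice
d'alg\`ebres simples centrales non ramifi\'ees}, Enseign. Math. \textbf{48}
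(2002), 127--146.

\bibitem{Groth}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence
en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire
Bourbaki, Exp.~221, 1961.

\bibitem{HN}
J.~Huryn and W.~C. Newman, \emph{On the torsion in the Chow motive of an
Enriques surface}, arXiv:2609.04360.

\bibitem{Kok}
K.~Kok, \emph{On the failure of the integral Hodge/Tate conjecture for products
with projective hypersurfaces}, arXiv:2305.08961.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Trento examples}, in Classification of irregular varieties
(Trento, 1990), Lecture Notes in Math. 1515, Springer, 1992.

\bibitem{SU}
J.~Sacks and K.~Uhlenbeck, \emph{Minimal immersions of closed Riemann
surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982), 639--652.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and
the topology of three dimensional manifolds with non-negative scalar
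curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem{Shen}
M.~Shen, \emph{Vanishing cycles under base change and the integral Hodge
conjecture}, arXiv:1901.07091.

\bibitem{Voisin}
C.~Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau
threefolds}, in Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math.
\textbf{45} (2006), 43--73.

\end{thebibliography}

\end{document}
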